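\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\M{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Connectedness of the spaces of\\ spherical metrics with integer angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study metrics of curvature $1$ on closed surfaces whose conic angles are
prescribed integer multiples of $2\pi$. We prove that in genus at least two
the moduli space of such metrics is connected, for any number of conic points
and any integer angles. The same holds in genus one when the total branching
order is odd. The proof deforms a surface to a union of equilateral triangles
and digons, and then moves the digons from one edge to another.
\end{abstract}

\section{Introduction}

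A {\em spherical surface} is a closed connected oriented surface $S$ of genus
$g$, with labeled points $x_1,\ldots,x_n$, $n\ge1$, and a metric of curvature
$1$ which has a conic singularity of angle $2\pi\alpha_j$ at $x_j$. We measure
conic angles in turns, so we call $\alpha_j$ the angle at $x_j$. The value
$\alpha_j=1$ is allowed. Areas are measured in units of $4\pi$. By the
Gauss--Bonnet theorem, twice the area of $S$ equals
\begin{equation}\label{gb}
2-2g+\sum_{j=1}^n(\alpha_j-1)>0.
\end{equation}
Continuation of a local isometry to the unit sphere gives the {\em developing
map} of $S$, with monodromy in $SO(3)$. When the $\alpha_j$ are integers, this
map is defined on the universal cover of $S$ and has local degree $\alpha_j$
over $x_j$.

Let $\M_g(\alpha_1,\ldots,\alpha_n)$ be the space of spherical surfaces with
the given genus and angles, up to isometries preserving orientation and
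labels, with the topology of bi-Lipschitz convergence. How many components
does it have?

Mondello and Panov \cite{MP1} proved that for $g\ge1$ this space is non-empty
whenever (\ref{gb}) holds. They found spaces with arbitrarily many components
in genus zero, and left the question open in higher genus. For tori with one
even angle, connectedness was asked about by Chai, Lin and Wang
\cite[Question 4.6.6]{CLW}. The answer is due to Eremenko, Mondello and Panov
\cite[Theorems A and D]{EMP}.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em If $\alpha>1$ is not an odd integer, then $\M_1(\alpha)$
is connected. The space $\M_1(2m+1)$ has $\lceil m(m+1)/6\rceil$ components.}
\vspace{.1in}

Metrics with integer angles are related to Hurwitz spaces in genus zero, see
\cite{LO}, and to stable bundles in higher genus \cite{LSX}. The loci with
dihedral monodromy are studied in \cite{LX}. Recent finiteness and counting
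theorems \cite{Tan,CZ} concern a fixed conformal structure. None of these
results gives the number of components for $g\ge2$, or for tori with several
conic points. We prove the following.

\begin{thm}\label{main}
Let $\alpha_1,\ldots,\alpha_n$ be positive integers satisfying (\ref{gb}).
Suppose that either $g\ge2$, or $g=1$ and $\sum(\alpha_j-1)$ is odd. Then
$\M_g(\alpha_1,\ldots,\alpha_n)$ is connected.
\end{thm}

By Theorem A, the parity condition cannot be dropped. The flat analog is
different: the space of translation surfaces with given angles can have up to
three components \cite{KZ}. We do not settle the problem for several points
with non-integer angles.

Our method resembles the classification of spherical rectangles by Eremenko
and Gabrielov \cite{EG}. They cut a rectangle along arcs between its corners
into primitive triangles and digons. What remains is one continuous parameter
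and a list of integers, and the lists with the same angles are related by a
few operations which relocate digons. We find a decomposition of this kind in
every component of the moduli space, and show that on a closed surface of
genus $g\ge2$ such operations are realized by continuous deformations.

In this paper a {\em digon} is the unit sphere slit along a geodesic arc
shorter than $\pi$. It has area $1$, and inserting it along an arc of the same
length adds $1$ to the angle at each end. A triangle is {\em concave} if it is
the complement of a convex triangle in the sphere. Convex equilateral
triangles have sides $\sigma\in(0,2\pi/3]$. For $\sigma=2\pi/3$ the triangle
is a hemisphere, and we regard it as both convex and concave.

\begin{df}
A surface with one conic point is {\em equilateral} if it is glued from convex
and concave equilateral triangles, with all vertices at the conic point, and
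with some number $k_e\ge0$ of digons inserted along each edge $e$.
\end{df}

\begin{prop}\label{equilateral}
For $g\ge1$, every component of $\M_g(\alpha)$ contains an equilateral
surface.
\end{prop}

This is proved in Section \ref{systole} by maximizing the length of the
shortest loop. For translation surfaces the global maxima of this length are
known to be equilateral \cite{JP,BoG}. There the proof is an area inequality,
which gives no information on an individual component in our situation.
In Section \ref{operations} we connect all equilateral surfaces with each
other. In Sections \ref{collisions} and \ref{removing} we use induction on
$n$. As in \cite{KZ}, this is done by merging conic points. The new difficulty
is that digons can be trapped between two merging points.

\section{Triangulations with the vertices at conic points}\label{prelim}

In this section $g\ge1$ and the angles are arbitrary. An {\em arc} is a path
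with both ends, possibly equal, at conic points, and no conic points inside.
Its {\em chord} is the spherical distance between the ends of its developed
image. The {\em systole} $\sigma(S)$ is the length of the shortest geodesic
arc.

\begin{lemma}\label{deform}
Let $\rho$ be the monodromy of $S$, and $\xi_j$ the developed image of a
chosen lift of $x_j$. Every collection $(\rho',\xi'_j)$ close to
$(\rho,\xi_j)$, in which the monodromy around each chosen lift fixes $\xi_j'$,
belongs to a spherical surface depending continuously on this collection.
All surfaces close to $S$ are obtained in this way.
\end{lemma}

{\em Proof.} This is the Ehresmann--Thurston principle. Subdivide $S$ into
small geodesic triangles, with the $x_j$ among the vertices, and choose one
lift of each vertex. Replace $\xi_j$ by $\xi_j'$, keep the images of the other
chosen lifts, and extend by $\rho'$. The triangles remain non-degenerate and
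are glued into the required surface. Conversely, a surface close to $S$ has a
triangulation of this form, since its developing map is close to that of $S$.
\vspace{.1in}

The collections with fixed angles form a real algebraic set, so the moduli
spaces are locally path connected.

Let $V$ be the distance to the set of conic points, and let $\Gamma$ be the
set of points at which this distance is realized by more than one path. We use
the following results from \cite[Section 4]{MP1} and
\cite[Sections 2.1 and 6]{EMP}.
\vspace{.1in}

\noindent
{\bf Theorem B.} {\em (i) We have $V<\pi$, and $\Gamma$ is a finite graph with
geodesic edges. The valence of a point of $\Gamma$ is the number of shortest
paths from it. Each face is a disk, star-shaped with respect to its only conic
point. The two triangles which join an edge to the conic points on its two
sides are mirror images.

(ii) The surfaces with given genus and angles and with systole at least
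$\varepsilon>0$ form a compact set.}
\vspace{.1in}

The arcs dual to the edges of $\Gamma$ divide $S$ topologically into polygons,
one for each vertex $p$ of $\Gamma$. The developed vertices of this polygon
are distinct points of a circle of radius $V(p)$ about the image of $p$.
Adding diagonals, we obtain a triangulation $\Delta(S)$. Its edges are
considered up to homotopy, and need not be geodesic.

\begin{lemma}\label{delaunay}
a) The smallest chord of an edge of $\Delta(S)$ is $\sigma(S)$, and every
shortest geodesic arc is homotopic to an edge with this chord.

b) A path of length $\ell$ between conic points is homotopic to a chain of
edges whose chords are at most $\ell$.

c) If $n=1$ and all chords are equal, then $S$ is equilateral.

d) The number of surfaces with given angles, given $\Delta(S)$ and given
developed vertices of its triangles is bounded in terms of the genus and the
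angles.
\end{lemma}

{\em Proof.} On an edge of $\Gamma$ whose dual arc has chord $2h$ we have
$\cos V=\cos h\cos s$, where $s$ is a suitable arc length parameter. So
$V\ge h$ on this edge. A path of length $\ell$ between conic points lies in
$\{V\le\ell/2\}$, and is homotopic to the chain of arcs dual to the edges that
it crosses. This proves b).

If a side of the polygon at $p$ subtends $2\beta$ radians at $p$, then
$\sin h=\sin V(p)\sin\beta$. There are at least three sides, and the numbers
$\beta$ add up to $\pi$. Hence a shortest side has $\beta\le\pi/3$, and all
diagonals are longer than this side. Take an edge of $\Gamma$ with the
smallest value $h_0$ of $h$. Since $\beta<\pi/2$ at its ends, $V$ decreases as
we enter this edge from either end. So $V=h_0$ at an interior point, and the
two shortest paths from this point form a geodesic arc of length $2h_0$.
Conversely, a geodesic arc of length $\ell$ meets $\Gamma$ at a point where
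$h_0\le V\le\ell/2$. In the case of equality this point is not a vertex, so
the arc is dual to an edge. This proves a).

In case c) there are no diagonals, and $\beta=\pi/3$ everywhere. Cut $S$ along
the geodesic arcs through all points of $\Gamma$ with $V=h_0$. The piece
containing a vertex of $\Gamma$ is an equilateral triangle centered at this
vertex. The piece between two consecutive such points on one edge is a digon.

For d), each vertex of $\Gamma$ develops to one of the two centers of a known
circle. Each edge develops into a known great circle, and is determined by its
ends, its direction and its number of full turns. Each full turn contributes
$1$ to the area. These data determine $S$ by Theorem B(i).

\section{Broken lines inscribed in a circle}\label{lines}

Let $P$ be a closed broken line on the unit sphere with vertices
$p_1,\ldots,p_m$, at least three of them distinct, and with sides
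$d_j\in(0,\pi)$ from $p_j$ to $p_{j+1}$. Let $\theta_j$ be its angles on the
left, in radians, chosen continuously near $P$. Put $\Theta=\sum\theta_j$, and
let $n_j$ be the unit vector in the direction of $p_j\times p_{j+1}$.
A frame carried along $P$ rotates by $d_j$ about $n_j$ and by $\pi-\theta_j$
about $p_j$, and returns to its initial position. Differentiating this
condition, we obtain
\begin{equation}\label{closing}
\sum n_j\,\dot d_j=\sum p_j\,\dot\theta_j.
\end{equation}
These three equations are independent, and broken lines up to rotation depend
on $2m-3$ parameters. So there are no other linear relations between
$\dot d_j$ and $\dot\theta_j$. In particular, a relation
\begin{equation}\label{relation}
\sum b_j\dot d_j=c\,\dot\Theta
\end{equation}
holds if and only if there is a vector $N$ with $\langle N,p_j\rangle=c$ and
$\langle N,n_j\rangle=b_j$ for all $j$. A non-trivial relation exists exactly
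when $P$ is inscribed in a circle, and then it is unique up to a factor.

In this case let $r\le\pi/2$ be the radius and $N$ the center of the circle.
Let $\psi_j$ be the longitudes of the vertices about $N$. We call
$\omega_j=\psi_{j+1}-\psi_j\in(-\pi,\pi]$ the {\em step} of the $j$-th side.
Then
\begin{equation}\label{coefficients}
c=\cos r,\qquad b_j=\mathrm{sgn}\,\omega_j\,
\frac{\sqrt{\sin^2r-\sin^2(d_j/2)}}{\cos(d_j/2)}.
\end{equation}
Up to a constant, $\Theta$ is the sum of the signed areas of the triangles
$Np_jp_{j+1}$, multiplied by $4\pi$.

The next lemma is a second order statement about the function
$L=\sum b_jd_j-c\,\Theta$, where $b_j$ and $c$ are frozen at $P$. Compare
\cite{PZ} for plane polygons. The quadratic form in the proof is the area form
of \cite{BaG}.

\begin{lemma}\label{fold}
Suppose that $P$ is inscribed, no side is a diameter of the circle, and
$H=\sum\tan(\omega_j/2)\ne0$. Suppose that $P$ has vertices $A,C,B,D$, in this
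order, such that the distances $AC$, $CB$, $BD$, $DA$ are positive and do not
exceed $AB$. Let $(d_j(\varepsilon),\Theta(\varepsilon))$ be a smooth curve
starting at the values for $P$, with $H\,dL/d\varepsilon>0$ at
$\varepsilon=0$. Then for small $\varepsilon\ge0$ it is realized by a
continuous family of broken lines starting at $P$.
\end{lemma}

{\em Proof.} The map $P\mapsto(d_j,\Theta)$ has corank one, and the image of
its differential is the kernel of $L$. It is enough to find a vector in the
kernel of the differential along which $H\ddot L>0$. Indeed, restrict the map
to a submanifold tangent to this vector and to a complement of the kernel.
The restriction is a fold. Its image is a half-neighborhood with the boundary
tangent to a level set of $L$, on the side where $HL$ increases.

Let $W$ be the space of real vectors $t$ with $\sum t_je^{i\psi_j}=0$. If
$t\in W$ and $\sum t_j=0$, then by (\ref{closing}) the variation
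$\dot d_j=0$, $\dot\theta_j=t_j$ exists and lies in the kernel. Again by
(\ref{closing}), along any family
$$\dot L=\sum(b_j-\langle N,n_j\rangle)\dot d_j+
\sum(\langle N,p_j\rangle-c)\dot\theta_j.$$
For our variation, $\dot p_j=-\sum_{k<j}t_k\,p_k\times p_j$ up to a rotation
of the whole line. Therefore
$$\ddot L=\sum t_j\langle N,\dot p_j\rangle=-Q(t)\sin^2r,\qquad
Q(t)=\sum_{k<j}t_kt_j\sin(\psi_j-\psi_k).$$
Here $Q(t)$ is twice the signed area of the closed plane polygon with the
sides $it_je^{i\psi_j}$. The polygon tangent to the unit circle at the points
$e^{i\psi_j}$ corresponds to the vector $t^0\in W$ with
$t^0_j=\tan(\omega_{j-1}/2)+\tan(\omega_j/2)$, and $\sum t_j^0=2H$.
The formula for the area of a parallel polygon gives
$$Q(t+st^0)=Q(t)+2s\sum t_j+2Hs^2.$$
For $t\in W$ and $s=-\sum t_j/(2H)$, the vector $t'=t+st^0$ has zero sum, and
$HQ(t')=HQ(t)-(\sum t_j)^2/2$. We need $t\in W$ for which this is negative.

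If $AB$ is a diameter, take $t_A=t_B=1$ and all other $t_j=0$. Then $Q(t)=0$
and $\sum t_j=2$. Otherwise we may assume that $\psi_A=-\phi$, $\psi_B=\phi$,
$0<|\phi|<\pi/2$. The inequalities for the distances imply that
$|\sin\psi_C|$ and $|\sin\psi_D|$ are less than $|\sin\phi|$. The vector with
the non-zero entries
$$t_A=\sin(\psi_B-\psi_C),\quad t_C=\sin(\psi_A-\psi_B),\quad
t_B=\sin(\psi_C-\psi_A)$$
belongs to $W$, and
$Q(t)=t_At_Bt_C=-\sin2\phi\,(\sin^2\phi-\sin^2\psi_C)$.
The similar vector supported at $A,B,D$ gives
$Q=\sin2\phi\,(\sin^2\phi-\sin^2\psi_D)$. These values have opposite signs,
so one of the two vectors is as required.

\section{Surfaces with one conic point and the largest systole}\label{systole}

{\em Proof of Proposition \ref{equilateral}.} By Theorem B(ii), the systole
attains its maximum $\sigma$ on the given component, at some surface $S$. Call
an edge of $\Delta(S)$ {\em short} if its chord is $\sigma$, and {\em long}
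otherwise. By Lemma \ref{delaunay}(c), it suffices to show that there are no
long edges. Suppose that there is one. Then $\sigma<2\pi/3$, since three
points at mutual distances at least $2\pi/3$ form an equilateral triangle.

Remove the short edges from the dual graph of $\Delta(S)$. In each remaining
component choose a spanning tree with the largest sum of chords, and glue the
triangles along this tree. We obtain finitely many polygons. We identify each
of them with the closed broken line $P$ through its developed vertices. The
long sides of $P$ are glued to each other in pairs. No triangle is glued to
itself, because $\Delta(S)$ has only one vertex. The polygons have the
following properties.

(P1) All sides of $P$ are shorter than $\pi$. If $P$ is inscribed, no side is
a diameter. Indeed, a triangle has at most one side which is a diameter of its
circumscribed circle, and this side is long. So the edges in question are
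disjoint in the dual graph. They have the largest chord in the component, and
hence belong to the tree.

(P2) If $P$ is not a single triangle, it has four vertices as in Lemma
\ref{fold}. They are the vertices of the two triangles adjacent to a longest
edge of the tree, which is a longest edge of the component.

(P3) Let $r_0<\pi/2$ be the circumradius of the convex equilateral triangle
with side $\sigma$. If $P$ is inscribed, its radius is at least $r_0$, with
equality exactly when $P$ is a single triangle.

Suppose that we perturb the polygons continuously, keeping the glued sides
equal and the sum of all $\Theta(P)$ constant. The gluing of two equal sides
shorter than $\pi$ is given by a unique rotation. So Lemma \ref{deform} gives
a deformation of $S$ with constant conic angle. A shortest arc on a nearby
surface is homotopic to a shortest arc of $S$, and thus to a short edge. Its
length is at least its chord. So we obtain a contradiction if we can
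{\em make all short sides longer} by such a perturbation.

Call $P$ {\em critical} if it is inscribed and every two glued long sides have
opposite steps. For a critical $P$, let $\nu(P)$ be the number of its short
sides with positive step minus the number of those with negative step. Then
$H$ has the sign of $\nu(P)$. If $P$ is not critical, then by
(\ref{relation}), (\ref{coefficients}) and (P1) we can prescribe arbitrary
small changes of its short sides and of $\Theta(P)$, keeping the glued long
sides equal. If $P$ is critical with $r<\pi/2$, then $c\ne0$, and we can
prescribe arbitrary small changes of all its sides, with $\Theta(P)$ depending
smoothly on them.
\vspace{.1in}

{\em Step 1.} Let $P$ be critical with $r=\pi/2$ and $\nu(P)=0$. Its steps
cancel in pairs. Move it to a slightly smaller circle, keeping the lengths of
the sides and the signs of the steps. The steps still cancel, and so do the
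areas of the triangles $Np_jp_{j+1}$. Thus the line remains closed and
$\Theta(P)$ does not change. We do this for all such $P$.
\vspace{.1in}

{\em Step 2.} Suppose that some polygon $P_0$ is either not critical, or
critical with $r=\pi/2$. In the latter case $\nu(P_0)\ne0$ and $c=0$, and
Lemma \ref{fold} applies by (P1)--(P3). In both cases we can lengthen the
short sides of $P_0$ by $\varepsilon$ while changing $\Theta(P_0)$ by any
smooth function of $\varepsilon$ that vanishes at $0$. Lengthen the short
sides of all other polygons by $\varepsilon$, with their $\Theta$ depending
smoothly on $\varepsilon$, and let $P_0$ compensate for the total change. This
is a contradiction.
\vspace{.1in}

{\em Step 3.} Now all polygons are critical with $r<\pi/2$. Keep the long
sides fixed. The sum of all $\Theta(P)$ is a smooth function of the lengths of
the short edges. By (\ref{coefficients}), its partial derivative for an edge
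$e$ is
$$D_e=\pm\kappa(r)\pm\kappa(r'),\qquad
\kappa(r)=\frac{\sqrt{\sin^2r-\sin^2(\sigma/2)}}{\cos(\sigma/2)\cos r}.$$
Here $r$ and $r'$ are the radii of the polygons on the two sides of $e$, and
the signs are those of the steps. The function $\kappa$ is positive and
strictly increasing.

If the $D_e$ take both signs, the level set of our function contains a curve
along which all short edges grow, a contradiction.

If all $D_e=0$, then all radii are equal, and every two glued sides have
opposite steps. Increase the common radius, keeping the longitudes. All sides
grow, while the areas of the triangles $Np_jp_{j+1}$ cancel in pairs. This is
again a contradiction.

Suppose that all $D_e\ge0$ and $\sum D_e>0$. Let $r$ be the largest radius,
and consider the sum of $\nu(P)$ over the polygons of radius $r$. A short edge
with such a polygon on one side only contributes $1$ to this sum. A short edge
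with such polygons on both sides contributes $0$ or $2$, according as $D_e=0$
or $D_e>0$. So the sum is positive, and some $P_0$ of radius $r$ has
$\nu(P_0)>0$. Since long edges exist, $r>r_0$, and $P_0$ is not a single
triangle. Lengthen all short edges by $\varepsilon$, and require $P_0$ to
compensate for the change of $\Theta$ in the other polygons. For $P_0$ this
gives $dL/d\varepsilon=\cos r\sum D_e>0$, so the required family exists by
Lemma \ref{fold}. The case $D_e\le0$ is the same with all signs reversed.
This completes the proof.

\section{Operations on equilateral surfaces}\label{operations}

In this section $g\ge2$. A triangulation $\Delta$ with one vertex has
$F=4g-2\ge6$ triangles. Let $A(\sigma)\in(0,1/2]$ be the area of the convex
equilateral triangle with side $\sigma$. If an equilateral surface has $c$
concave triangles, the total area of its triangles is
\begin{equation}\label{X}
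X=c+(F-2c)A(\sigma).
\end{equation}
The area of the surface is $X+\sum k_e$. By (\ref{gb}), a deformation
preserves the conic angle if and only if it preserves the area. In all
families below, the digons follow the lengths of their edges.

We use a standard fact of plane topology. If a continuous function on a
rectangle is less than $X$ on one side and greater than $X$ on the opposite
side, then its level set $X$ contains a continuum joining the other two sides.
We call the surfaces in one component {\em equivalent}.
\vspace{.1in}

\noindent
{\bf Operation I.} {\em Let $T$ be a concave triangle of an equilateral
surface, and $f$ a side of $T$. Then the surface is equivalent to an
equilateral surface with the same $\Delta$ and one more digon on $f$. If $T$
is the only concave triangle and $X<F/2$, then all triangles of the new
surface are convex.}
\vspace{.1in}

{\em Proof.} Mark the two sides of $T$ other than $f$. If they are both
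adjacent to one triangle, mark also the third side of that triangle. This side
is not $f$, as $g\ge2$. In both cases exactly three triangles have marked
sides, and we call them {\em special}. One of them is $T$, and each of the
other two has one or three marked sides.

If $c=F/2$, then $X$ does not depend on $\sigma$, and we first increase
$\sigma$ to $2\pi/3$. If $\sigma=2\pi/3$, we regard $T$ as the only concave
triangle. Now $c\ne F/2$. We choose two assignments of the types ``convex''
and ``concave'' to the triangles, with $c^-$ and $c^+$ concave triangles. Both
agree with the given types on the special triangles. If $c<F/2$, the first
assignment is the given one, and in the second all non-special triangles are
concave. If $c>F/2$, the second is the given one, and in the first all
non-special triangles are convex. Since $F\ge6$, formula (\ref{X}) gives in
both cases
$$c^-<X<c^+,\qquad c^-\le F/2\le c^+.$$

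Define a family of surfaces with parameters $x\in(0,1)$ and $u\in[0,1]$. The
unmarked edges have length $\sigma$, where $A(\sigma)=\min(x,1-x)$. The marked
edges have length $t\sigma$, where $t=1/2+|u-1/2|$. We use the first
assignment for $x\le1/2$ and the second for $x\ge1/2$. They agree at $x=1/2$,
where the non-special triangles are hemispheres. For $u\le1/2$ the triangle
$T$ is concave. For $u\ge1/2$ we replace it by the convex triangle with the
same sides, with a digon attached along $f$. At $u=1/2$ both descriptions give
a digon with a vertex at the middle of one side. So the family is continuous.

Its area, without the original digons, tends to $c^-$ as $x\to0$ and to $c^+$
as $x\to1$, uniformly in $u$. For $u=0$ it is a non-decreasing function of
$x$, so it equals $X$ on an interval containing the given surface. Hence the
level set $X$ joins the given surface to one with $u=1$, as required. Under
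the additional assumption we have $c^+=F-2$. Then for $u=1$ and $x\ge1/2$ the
area is between $F/2+1$ and $F-2$, so it exceeds $X$. Thus the new surface has
$x<1/2$.
\vspace{.1in}

\noindent
{\bf Operation II.} {\em If all triangles are convex and $1<X<F/2$, then the
surface is equivalent to an equilateral surface with the same $\Delta$ and
$k_e$, and with a concave triangle.}
\vspace{.1in}

{\em Proof.} Add two edges to a spanning tree of the dual graph, and remove
leaves until none remain. The resulting subgraph has exactly two trivalent
vertices, $T$ and $T'$. Give the edges of $\Delta$ dual to this subgraph the
length $\sigma$, and all other edges the length $t\sigma$, $0<t\le1$. Every
triangle other than $T,T'$ has the sides $(\sigma,\sigma,t\sigma)$ or
$(t\sigma,t\sigma,t\sigma)$. Take these triangles convex, and let
$Y(t,\sigma)$ be their total area. It increases strictly with $\sigma$ by
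L'Huilier's formula, and tends to $0$ as $t\to0$ or $\sigma\to0$.

Let $t_0\in(0,1)$ be the largest solution of $1+Y(t,2\pi/3)=X$. For
$t_0\le t\le1$, each of the equations
$$2A(\sigma)+Y(t,\sigma)=X,\qquad 1+Y(t,\sigma)=X$$
has a unique solution $\sigma\le2\pi/3$, continuous in $t$. The first defines
a path of surfaces with $T$ and $T'$ convex, and the second a path with $T$
concave and $T'$ convex. They meet at $t=t_0$, where $T$ and $T'$ are
hemispheres. Their other ends are the two required surfaces.
\vspace{.1in}

Call an equilateral surface {\em reduced} if all its triangles are convex and
$X\le1$. For a given area, the numbers $X$ and $\sum k_e$ of a reduced surface
are determined. The surface itself is determined by $\Delta$ and the $k_e$,
which can be arbitrary with this sum.
\vspace{.1in}

\noindent
{\bf Operation III.} {\em On a reduced surface, a digon can be moved from one
side $f$ of a triangle $T$ to another side $f'$, giving an equivalent reduced
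surface.}
\vspace{.1in}

{\em Proof.} Remove a digon from $f$, make $T$ concave, and choose $\sigma$ so
that $(F-2)A(\sigma)=X$. This surface has the same area, and its triangles
have the total area $X+1<F/2$. Operation I, applied to it with $f$ and with
$f'$, gives the two reduced surfaces.
\vspace{.1in}

\noindent
{\bf Operation IV.} {\em On a reduced surface, an edge $f$ with $k_f=0$ can be
replaced by the other diagonal of its quadrilateral, giving an equivalent
reduced surface.}
\vspace{.1in}

{\em Proof.} For $a,b\in(0,\pi)$ consider the rhombus centered at the north
pole with the half-diagonals $a$ and $b$. Its side satisfies
$\cos\sigma=\cos a\cos b$, and its area is
$(2/\pi)\arctan(\tan(a/2)\tan(b/2))$. Let $a_0(b)<b$ be half of the side of
the convex equilateral triangle with height $b$. For $a_0(b)\le a\le b$ we
have $\sigma\le2\pi/3$. Replace the two triangles adjacent to $f$ by this
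rhombus, and the others by convex equilateral triangles with side $\sigma$.
Let $\Phi(a,b)$ be the area without the digons.

We have $\Phi\to0$ as $b\to0$. Also, $\Phi>1\ge X$ for all $b$ close to $\pi$.
Indeed, if $a$ stays away from $\pi$, the area of the rhombus tends to $1$
while $\sigma$ stays away from $0$. If $a\to\pi$, the complement of the
rhombus is a small rhombus with side $\sigma$, and its area is less than that
of four equilateral triangles.

On the curve $a=a_0(b)$ the function $\Phi=FA(\sigma)$ is strictly increasing,
and it equals $X$ only at the given surface. So the level set $X$ joins this
surface to one with $a=b$. Following the same continuum with $a$ and $b$
exchanged, we arrive at the required surface.

\begin{prop}\label{one}
For $g\ge2$, the space $\M_g(\alpha)$ is connected.
\end{prop}

{\em Proof.} By Proposition \ref{equilateral}, every component contains an
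equilateral surface. If it is not reduced, Operation I, preceded by Operation
II if necessary, increases the number of digons. This number is bounded by the
area, so every component contains a reduced surface. By Operation III, all
reduced surfaces with the same $\Delta$ are equivalent. Any two triangulations
with one vertex are related by exchanges of diagonals \cite{H}, so Operations
III and IV connect all reduced surfaces.

\section{Collisions of conic points with integer angles}\label{collisions}

From now on the genus and the angles are as in Theorem \ref{main}. We recall
two surgeries, see \cite{KZ,CDF}.

Let $x$ be a point of angle $l+m-1$, where $l,m\ge1$. Take $m$ geodesic
segments of equal length, less than $\pi$, issued from $x$ so that each makes
one full turn with the previous one. Suppose that they are simple, disjoint
except at $x$, and contain no other conic points. They bound $m-1$ sectors of
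angle $1$ and one sector of angle $l$. Cut along the segments, and glue the
two sides of each sector together. The ends of the segments become one point
$z$ of angle $m$. The vertex of the last sector becomes a point $y$ of angle
$l$, joined to $z$ by a geodesic arc $e$. We call this a {\em splitting} of
$x$. When $l=1$ and we forget $y$, the surgery {\em moves} the conic point
along any one of the segments. This does not change the monodromy.

Conversely, let $e$ be a geodesic arc shorter than $\pi$ from a point $z$ of
angle $m$ to a conic point $y\ne z$. Its {\em twins} are the $m$ geodesic
segments of the same length from $z$ which make integer angles with $e$,
including $e$ itself. They have the same developed image. We say that $e$ is
{\em free} if the twins are simple, disjoint except at $z$, and contain no
conic points other than $z$ and the end of $e$. Cutting along the twins, we
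see that the free arcs are exactly those produced by splitting. If the
splitting is short enough, the arc is also free when traversed from $y$ to
$z$.

\begin{df}
For two labels $z,y$ and $k\ge0$, let $\Sigma_k(z,y)$ be the set of surfaces
in $\M_g(\alpha_1,\ldots,\alpha_n)$ obtained by splitting a point of a surface
with $n-1$ conic points into $z$ and $y$, and inserting $k$ digons along the
new arc.
\end{df}

\begin{prop}\label{collide}
For $n\ge2$, every component of $\M_g(\alpha_1,\ldots,\alpha_n)$ meets one of
the sets $\Sigma_k(z,y)$.
\end{prop}

We want to move one conic point toward another. The surface may degenerate
before they meet, and we exclude this for almost all surfaces by using an
invariant measure. Arguments of this kind are used for point vortices
\cite{MaP} and for translation surfaces \cite{MS}.

The monodromy is now a representation $\rho$ of $\pi_1(S)$. On standard
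generators it lifts to a solution in $SU(2)$ of
\begin{equation}\label{commutators}
[A_1,B_1]\cdots[A_g,B_g]=(-1)^{\sum(\alpha_j-1)}I.
\end{equation}
The following facts are classical. In this form they are contained in
\cite[Theorems III and IV]{MP2}.
\vspace{.1in}

\noindent
{\bf Theorem C.} {\em Unless $g=1$ and the sign is plus, the solutions of
(\ref{commutators}) which generate a non-abelian group form a connected real
analytic manifold $R$, dense in the set of all solutions.}
\vspace{.1in}

The left side of (\ref{commutators}) is a submersion at the points of $R$.
So the quotient of the Haar measures defines a smooth positive measure $d\rho$
on $R$, invariant under conjugation and under changes of standard generators.
It is finite. Indeed, for $g=1$ the manifold $R$ is compact. For $g\ge2$ the
product of $g$ commutators has the bounded density
$\sum_\chi\chi(I)^{1-2g}\chi$, by the Frobenius formula, where $\chi$ runs
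over the irreducible characters.

Call a geodesic arc from $z$ to $y\ne z$, shorter than $\pi$,
{\em admissible} if it satisfies the definition of a free arc, except that
several twins may end at $y$, and any two such twins bound a disk.

\begin{lemma}\label{admissible}
For $n\ge2$, every component contains a surface with an admissible arc.
\end{lemma}

{\em Proof.} Consider the pairs $(S,e)$, where $\rho\in R$ and $e$ is a
geodesic arc of length $D<\pi$ from $x_1$ to $x_n$. Normalize the developing
map so that $e$ goes from the north pole $\xi_1$ along the zero meridian to
$\xi_n$. By Lemma \ref{deform}, $(\rho,D,\xi_2,\ldots,\xi_{n-1})$ are local
coordinates. The measure
$$d\mu=d\rho\,dD\,d\xi_2\cdots d\xi_{n-1},$$
where $d\xi_j$ is the area element, does not depend on the choice of
generators and lifts.

Let $U$ be the set of pairs such that $S$ is in the given component and $e$ is
a shortest path from $x_1$ to $\{x_2,\ldots,x_n\}$. By Theorem C and Lemma
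\ref{deform}, the component contains an open set of surfaces with $\rho\in R$.
Such a shortest path has length at most $\pi$, and equality holds only on a
null set. So after relabeling, $\mu(U)>0$.

The midpoint of $e$ has no shortest paths to conic points except the two
halves of $e$, since otherwise $e$ could be shortened. So $e$ is an edge of
$\Delta(S)$. There are finitely many combinatorial types of triangulations
with a distinguished edge, and we fix generators and lifts for each type. By
Lemma \ref{delaunay}(d), the set $U$ is covered by finitely many pieces, each
mapped to the coordinate space with bounded multiplicity.
\vspace{.1in}

{\em Step 1.} Move $x_n$ along $e$ by a distance $t$. This decreases $D$ by
$t$ and preserves the other coordinates. It does not affect the open ball of
radius $D-t$ about $x_1$, so the pair stays in $U$. We obtain a local flow
preserving $\mu$. A trajectory can be continued as long as the systole stays
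away from zero.

Let $\lambda$ be the Euclidean distance between the developed ends of an edge
of $\Delta(S)$. If neither end is $x_n$, it does not depend on $D$. If one end
is $x_n$, then $\lambda=|\xi_n-\eta|$, where $\eta$ does not depend on $D$. If
both ends are $x_n$, then $\lambda$ is a constant multiple of
$|\xi_n\times\eta|$, where $\eta$ is the axis of a monodromy rotation. In all
cases
$$|\partial\log\lambda/\partial D|\le1/|\xi_n\times\eta|$$
for a unit vector $\eta$ independent of $D$. The measure is invariant under
simultaneous rotation of $\rho,\xi_2,\ldots,\xi_{n-1}$ about $\xi_1$, and the
integral of $1/|\xi\times\eta|$ over the sphere is finite and independent of
$\eta$. So for every $\delta>0$ the function
$|\partial\log\lambda/\partial D|$ is integrable over the region
$\delta\le D\le\pi-\delta$ of the coordinate space.

By Lemma \ref{delaunay}(a), the smallest $\lambda$ is $2\sin(\sigma(S)/2)$.
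Hence the derivative of the logarithm of this function along the flow is
integrable over $U\cap\{\delta\le D\le\pi-\delta\}$. By the invariance of
$\mu$ and Fubini's theorem, this logarithm has finite variation on almost
every trajectory in this region. So almost every trajectory reaches
$D=\delta$.

There is $c>0$ such that for all small $\delta$, some slab
$U\cap\{d\le D\le d+\delta\}$ with $d\ge\delta$ has measure at least
$c\delta$. Applying the flow to it, we obtain
\begin{equation}\label{slab}
\mu(U\cap\{\delta\le D\le2\delta\})\ge c\delta.
\end{equation}

{\em Step 2.} Outside a null set, the following holds for all
$\gamma\in\pi_1(S)$:

(i) $\rho(\gamma)\xi_j\ne\xi_1$ for $1<j<n$;

(ii) if $\rho(\gamma)\xi_1=\xi_1$, then $\rho(\gamma)=1$;

(iii) if $\gamma$ is simple and not contractible, then $\rho(\gamma)\ne1$.

\noindent
Here (i) is clear, and (ii) follows from the invariance under conjugation.
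In (iii), we can choose the generators so that $\gamma$ corresponds to $A_1$
or to the product of the first $h<g$ commutators. Every element of $SU(2)$ is
a commutator, so $\rho(\gamma)\ne1$ somewhere on $R$. By Theorem C this holds
almost everywhere.

For each edge of each combinatorial type, let $\lambda^0$ be the value of
$\lambda$ at $D=0$. Then $|\lambda-\lambda^0|\le2D$. Since $d\rho$ is finite,
the part of the slab in (\ref{slab}) where $0<\lambda^0\le8\delta$ for some
edge has measure $o(\delta)$. So there is a pair in $U$ satisfying (i)--(iii)
for which every edge with chord at most $2D$ has $\lambda^0=0$.

Apply Lemma \ref{delaunay}(b), (i) and (ii) to a path of length at most $2D$
from $x_n$ to a conic point. We see that it ends at $x_1$ or $x_n$, that its
developed end is $\xi_1$ or $\xi_n$ respectively, and that it has trivial
monodromy if it is closed.

The twins of $e$ at $x_n$ develop onto the segment from $\xi_n$ to $\xi_1$.
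So a twin can meet a conic point only at its end, and this point is $x_1$.
Suppose that two twins meet at a regular point, or that a twin meets itself.
The resulting closed path has trivial monodromy. So the two branches arrive at
this point at the same time and in the same direction, and therefore coincide.
Finally, two twins ending at $x_1$ form a simple closed curve with trivial
monodromy, which bounds a disk by (iii). Thus $e$, traversed from $x_n$, is
admissible.
\vspace{.1in}

{\em Proof of Proposition \ref{collide}.} Take an admissible arc from $z$ to
$y$. The twins ending at $y$ divide the surface into several disks and one
piece of genus $g$. Choose the surface in the component and the arc so that
the number of conic points inside these disks is the least possible.

Let $B$ be one of the disks. The developing map is single-valued on $B$, and
sends its two sides onto one segment $J$. Gluing these sides together, we
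obtain a branched covering $\hat B$ of the sphere.

Suppose that $B$ has conic points inside. Move them slightly, so that among
their images and the ends of $J$ no three points lie on a great circle. Take a
shortest path in $\hat B$ from the interior conic points to $\{z,y\}$. Let it
go from $w$ to $y'$. Its image is a segment shorter than $\pi$, which meets
$J$ only at the image of $y'$ and contains no other images of conic points.
The twins at $w$ are lifts of this segment. So they lie in $B$, are simple and
disjoint apart from their ends, and end at $y'$ or at distinct regular points.
Thus the new arc is admissible. Its disks lie in $B$ and do not contain $w$ in
their interiors, which contradicts minimality.

So $\hat B$ can be branched only at $z$ and $y$. It is a cyclic covering, and
$B$ is a union of digons. After removing all these digons the arc becomes
free. This proves the proposition.

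\section{Removing digons from a collision}\label{removing}

\begin{lemma}\label{pass}
Let $f$ be a geodesic arc shorter than $\pi$, starting at a point $x$ of angle
$l+m-1$. Let $f_0=f,f_1,\ldots,f_{m-1}$ be segments of the same length from
$x$, each making one full turn with the previous one. Suppose that they are
simple, disjoint apart from the initial point, and contain no conic points
other than $x$ and the end of $f$. The arc $f$ may return to $x$, provided
that it arrives inside the sector of angle $l$. Split $x$ along short initial
parts of these segments, and insert any number of digons along the new arc.
Then the remaining part of $f$ is a free arc from the new point $z$.
\end{lemma}

{\em Proof.} The twins of the remaining part of $f$ are the remaining parts of
the $f_j$, and one segment in each digon. The latter continues the slit beyond
$z$, and is too short to return to the slit. If $f$ is a loop, its end becomes
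the other new point $y$. So the twins satisfy the definition of a free arc.
\vspace{.1in}

{\em Proof of Theorem \ref{main}.} We use induction on $n$. For $n=1$ the
statement is Proposition \ref{one} if $g\ge2$, and Theorem A if $g=1$.

Let $n\ge2$. A non-empty set $\Sigma_k(z,y)$ is obtained from the moduli space
in which $z$ and $y$ are replaced by one point $x$ of angle $l+m-1$, where
$m=\alpha_z-k$ and $l=\alpha_y-k$. The sum $\sum(\alpha_j-1)$ changes by $2k$,
so this space is connected by the inductive hypothesis, and hence path
connected. The segments of a splitting can be shortened, rotated about $x$,
and carried along any path of surfaces. Therefore $\Sigma_k(z,y)$ is
connected. It meets $\Sigma_k(y,z)$, because a short splitting gives an arc
which is free from both ends. By Proposition \ref{collide}, it remains to show
that all these sets lie in one component.

Suppose first that $n\ge3$, and let $w$ be a third label. Choose the surface
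with $n-1$ points to be itself a splitting, with a free arc $f$ from $x$ to
$w$. Such a surface exists, because the space with $n-2$ points and the same
area is non-empty. Lemma \ref{pass}, applied to $m$ consecutive twins of $f$,
gives a surface in $\Sigma_k(z,y)\cap\Sigma_0(z,w)$. So every $\Sigma_k$ meets
some $\Sigma_0$. The case $k=0$, together with the symmetry in $z$ and $y$,
connects the sets $\Sigma_0$ for all pairs of labels.

Now let $n=2$. By symmetry we may assume that $m\le l$. We choose a surface
with one conic point, of angle $\beta=l+m-1$, as follows. Write its area as
$X+K$, with $X\in(0,1]$ and $K$ an integer. In a triangulation with one
vertex, give one edge $f$ a small length $\delta$, and all other edges the
same length $\sigma$. Take all triangles convex, choose $\sigma$ so that their
total area is $X$, and insert $K$ digons along an edge other than $f$. If
$g\ge2$, then as $\delta\to0$, the length $\sigma$ tends to the solution of
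$(F-2)A(\sigma)=X$. If $g=1$, then $\beta$ is even, $X=1/2$, and
$\sigma\to\pi$.

Call the four corners of triangles adjacent to $f$ {\em base corners}. For
small $\delta$, the sectors of radius $\delta$ at all other corners, including
those of the digons, are embedded, do not overlap, and stay away from the
interior of $f$. The two ends of $f$ divide the angle at $x$ into two parts,
one of which is at least $\beta/2$. Draw $f_1,\ldots,f_{m-1}$ in this part.
Since $m-1\le(\beta-1)/2$, each of them makes at least half a turn with both
ends of $f$, and $f$ returns to $x$ in the sector of angle $l$. The base
corners are smaller than half a turn, so the $f_j$ with $j\ge1$ lie in the
other sectors. Thus Lemma \ref{pass} applies, and $\Sigma_k(z,y)$ meets
$\Sigma_0(z,y)$. This completes the proof.
\vspace{.2in}

\noindent
{\bf Remarks and conjectures.} Operations I--IV need more than two triangles,
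and Theorem A shows that this restriction is essential. The number of
components for $g=1$, $n\ge2$ and even $\sum(\alpha_j-1)$ is not determined
here.

Sections \ref{prelim}--\ref{operations} do not use the integrality of the
angles. It enters in Section \ref{collisions}, since a point with a
non-integer angle cannot be moved without changing the monodromy. We
conjecture that for $g\ge2$ the space $\M_g(\alpha_1,\ldots,\alpha_n)$ is
connected for all real angles satisfying (\ref{gb}).

\end{document}
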